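\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation and conventions}

\newcommand{\qhstr}{\mathsf{qh}\text{.}\mathsf{str}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\tA}{\widetilde{\mathrm A}}
\newcommand{\tD}{\widetilde{\mathrm D}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Lattices of quasi-hereditary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-hereditary structures on an Artin algebra form a finite poset. Flores, Kimura and Rognerud determined when it is a lattice for path algebras of trees and for hereditary incidence algebras. We answer this question for all hereditary Artin algebras: the poset is a lattice exactly when the quiver avoids three explicit families of subquivers, and this can be tested in polynomial time. We also answer it for trees with arbitrary relations. Our main tool is a reduction to heredity quotients which is valid for every Artin algebra. For monomial algebras with acyclic quiver we show that the question is coNP-complete, so no efficient criterion covers all algebras unless $\mathrm{P}=\mathrm{NP}$.
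\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Whether an Artin algebra $A$ is quasi-hereditary in the sense of Cline, Parshall and Scott \cite{CPS} depends on an ordering of its simple modules. Orderings with the same standard modules are said to define the same \emph{quasi-hereditary structure}. Flores, Kimura and Rognerud \cite{FKR} compared these structures through their characteristic tilting modules and obtained a finite poset $\qhstr(A)$. The Tamari lattices and the weak order on permutations arise in this way, and they asked for which algebras $\qhstr(A)$ is a lattice.

They gave an answer in two cases. If $Q$ is a tree, then $\qhstr(\kk Q)$ is a lattice if and only if $Q$ contains none of the quivers $\tD_n$ drawn below \cite[Theorem~1.6]{FKR}. For a hereditary incidence algebra, the obstructions are the full subposets $Z_n$, where $Z_n$ is the cycle with an even number $n\geq4$ of vertices and alternating orientation \cite[Theorem~1.9]{FKR}. In both cases the algebra is hereditary and its quiver has no parallel paths once multiple arrows are identified. They remarked that their theorem did not appear to extend well to general acyclic quivers.

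Our first result is such an extension. We write $\tA_{p,q}$ for any cycle having $p$ arrows in one direction and $q$ in the other, in any arrangement. The quiver $\Theta_{p,q}$ consists of two parallel paths of lengths $p$ and $q$, disjoint except for their endpoints, and one arrow parallel to them. In $\tD_n$, with $n\geq 4$, the middle path has length $n-4$.
\[
\Theta_{p,q}\colon\vcenter{\xymatrix@R=5pt@C=12pt{
&\circ\ar[r]&\cdots\ar[r]&\circ\ar[dr]\\
\circ\ar[ur]\ar[dr]\ar[rrrr]&&&&\circ\\
&\circ\ar[r]&\cdots\ar[r]&\circ\ar[ur]}}
\qquad
\tD_n\colon\vcenter{\xymatrix@R=5pt@C=12pt{
\circ\ar[dr]&&&&\circ\\
&\circ\ar[r]&\cdots\ar[r]&\circ\ar[ur]\ar[dr]\\
\circ\ar[ur]&&&&\circ}}
\]

\begin{thm}[Theorem \ref{thm-hered}, Proposition \ref{pro-test}]\label{intro-hered}
Let $A$ be a hereditary Artin algebra. Let $Q$ be the quiver with one arrow $i\to j$ whenever $\Ext^1_A(S(i),S(j))\neq0$. Then $\qhstr(A)$ is a lattice if and only if $Q$ contains none of the following:
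\begin{enumerate}
\item[(a)] a full subquiver $\tA_{p,q}$ with $p,q\geq2$;
\item[(b)] a full subquiver $\Theta_{p,q}$ with $p,q\geq2$;
\item[(c)] a subquiver $\tD_n$, not necessarily full, whose two sources are not adjacent in $Q$ and whose two sinks are not adjacent in $Q$.
\end{enumerate}
This can be decided in time polynomial in the number of vertices of $Q$.
\end{thm}

Next we keep the quivers of \cite{FKR} and allow arbitrary relations.

\begin{thm}[Theorem \ref{thm-tree}]\label{intro-tree}
Let $Q$ be a quiver with at most one path from any vertex to any vertex, and let $A$ be the quotient of $\kk Q$ by an admissible ideal. Then $\qhstr(A)$ is a lattice if and only if $Q$ is a forest and $eAe\not\cong\kk Z_n$ for every idempotent $e$ and every even $n\geq4$.
\end{thm}

Both theorems rely on a result which needs no hypothesis on the algebra. For a total order $\sigma$ on the simple modules, let $\sigma^r$ be the order obtained by moving $r$ to the top. Suppose that $\Sigma$ and $\Omega$ are sets of quasi-hereditary total orders with $\Sigma\preceq\Omega$. A \emph{pivot} is an index $r$ with $\sigma\preceq\sigma^r\preceq\tau^r\preceq\tau$ for $\sigma\in\Sigma$ and $\tau\in\Omega$; see Definition~\ref{dfn-pivot} for details.

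\begin{thm}[Theorem \ref{thm-pivot}]\label{intro-pivot}
Let $A$ be an Artin algebra with $\qhstr(A)\neq\emptyset$. Then $\qhstr(A)$ is a lattice if and only if, over every non-zero quotient of $A$ by a term of a heredity chain, every pair $\Sigma\preceq\Omega$ has a pivot.
\end{thm}

This criterion is not a list of obstructions, and one would like to replace it by a condition on the quiver and relations that is as easy to check as the one in Theorem~\ref{intro-hered}. Our last result says that this cannot be done unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}[Theorem \ref{thm-hard}]\label{intro-hard}
Given a finite acyclic quiver $Q$ and a set $R$ of paths of length at least two, it is coNP-complete to decide whether $\qhstr(\kk Q/\ideal{R})$ is a lattice.
\end{thm}

The closest work since \cite{FKR} is combinatorial. By Lemma~\ref{lem-mono-order}, $\qhstr(\kk Q)$ is, up to reversal, the poset of acyclic sourcings of the path hypergraph of $Q$, studied by Abram, Bastidas, G\'elinas, Pilaud and Sack \cite{ABGPS}. They characterize the lattices among the posets attached to arbitrary families of paths in a \emph{tree}. Interval and cyclic interval hypergraphs are treated in \cite{BP} and \cite{GY}. These results do not cover general acyclic quivers. They do not cover relations either, since relations exclude some of the acyclic sourcings. Pilaud \cite{Pil} proved that the acyclic reorientations of an acyclic digraph form a lattice if and only if every induced subgraph has a forest as transitive reduction. This is the model for condition (2) of Theorem~\ref{thm-hered}.

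On the algebraic side, Goto \cite{Goto} studied adjacent transpositions of quasi-hereditary orders. Adachi, Chan, Kimura and Tsukamoto \cite{ACKT} announced the lattice property for quadratic linear Nakayama algebras, which is a special case of Theorem~\ref{intro-tree}. We do not treat the conjecture of \cite{FKR} on non-hereditary incidence algebras.

\begin{notation}
We fix a field $\kk$. Modules are finitely generated right modules, and paths are composed from left to right. Quivers are finite. Paths are directed, whereas the words \emph{cycle} and \emph{forest} refer to the underlying graph. A quiver is \emph{acyclic} if it has no oriented cycle. For $X\subseteq Q_0$, the full subquiver on $X$ is $Q_X$. We call $X$ \emph{convex} if it contains all vertices of every path whose endpoints lie in $X$.
\end{notation}

\section{Preliminaries}

\subsection{Quasi-hereditary orders}
Let $A$ be an Artin algebra with simple modules $S(i)$ and projective covers $P(i)=e_iA$, for $i\in I$. For $X\subseteq I$ put $A_X=A/\ideal{e_i\mid i\notin X}$.

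Every quasi-hereditary structure is represented by a total order \cite{DR92}, so from now on an \emph{order} is a total order on $I$. For an order $\sigma$, the standard module $\Delta_\sigma(i)$ is the largest quotient of $P(i)$ with composition factors among the $S(j)$, $j\leq_\sigma i$. Let $\mcF(\Delta_\sigma)$ be the class of modules filtered by standard modules. The order $\sigma$ is \emph{quasi-hereditary} if $[\Delta_\sigma(i):S(i)]=1$ and $P(i)\in\mcF(\Delta_\sigma)$ for all $i$. For quasi-hereditary orders we write
\[
\sigma\preceq\tau\quad\Longleftrightarrow\quad\mcF(\Delta_\tau)\subseteq\mcF(\Delta_\sigma).
\]
This is a preorder, and $\qhstr(A)$ is the associated poset \cite[Section~2]{FKR}. For sets of orders, $\Sigma\preceq\Omega$ means that $\sigma\preceq\tau$ for all $\sigma\in\Sigma$ and $\tau\in\Omega$. We use three standard facts.

\begin{enumerate}
\item[(Q1)] The algebras $A$ and $A^{\mathrm{op}}$ have the same quasi-hereditary orders, and passing to $A^{\mathrm{op}}$ reverses $\preceq$ \cite[Lemma~2.22]{FKR}.
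\item[(Q2)] Let $r$ be the greatest element of $\sigma$. Then $\Delta_\sigma(r)=P(r)$, and the other standard modules are those of $A_{I\setminus\{r\}}$ for the restriction of $\sigma$. The order $\sigma$ is quasi-hereditary if and only if $\ideal{e_r}$ is a heredity ideal and this restriction is quasi-hereditary \cite{CPS,DR92}.
\item[(Q3)] If $M\in\mcF(\Delta_\sigma)$ has top $S(i)$, then $\Delta_\sigma(i)$ is a quotient of $M$. Indeed, it is the top factor of any standard filtration.
\end{enumerate}

\begin{dfn}
An element $r\in I$ is \emph{removable} if it is the greatest element of some quasi-hereditary order. A subset of $I$ is \emph{initial} if it is an initial segment of some quasi-hereditary order.
\end{dfn}

By (Q2), the initial subsets are those obtained from $I$ by repeatedly deleting an element which is removable for the current quotient algebra. The algebras $A_X$ with $X$ initial are the quotients of $A$ by the terms of its heredity chains.

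For $r$ removable, let $L_r\subseteq\qhstr(A)$ consist of the classes that contain an order with greatest element $r$. A filtration of an $A_{I\setminus\{r\}}$-module cannot involve $P(r)$. So (Q2) shows that restriction is an isomorphism of posets
\begin{equation}\label{eq-Lr}
L_r\cong\qhstr(A_{I\setminus\{r\}}).
\end{equation}

\subsection{Monomial algebras}
In this article a \emph{monomial algebra} is an algebra $A=\kk Q/\ideal{R}$, where $Q$ is acyclic and $R$ is a set of paths of length at least two. We may assume that no element of $R$ is a subpath of another, and we call these elements the \emph{relations}. The algebra $A_X$ is given by $Q_X$ and the relations contained in $Q_X$.

\begin{lem}\label{lem-mono-qh}
Let $A$ be a monomial algebra.
\begin{enumerate}
\item An order $\sigma$ is quasi-hereditary if and only if the $\sigma$-greatest vertex of each relation is one of its endpoints.
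\item A vertex is removable if and only if it is not an interior vertex of a relation.
\item Every convex subset of $Q_0$ is initial.
\end{enumerate}
\end{lem}
\begin{proof}
Green and Schroll \cite[Proposition~3.2]{GS} proved that $\ideal{e_r}$ is a heredity ideal if and only if $r$ is not an interior vertex of a relation. This gives (1), by (Q2) and induction. In particular, any order which increases along the arrows is quasi-hereditary. Moving a non-interior vertex to the top of such an order gives (2).

For (3), let $X$ be convex and $X\subsetneq Y$. Take a maximal path of $Q_Y$ through a vertex of $Y\setminus X$. One of its endpoints is not in $X$. This endpoint is a source or a sink of $Q_Y$, so it is removable for $A_Y$.
\end{proof}

A path is \emph{$\sigma$-decreasing} if it has positive length, is non-zero in $A$, and starts at its $\sigma$-greatest vertex. It is \emph{$\sigma$-increasing} if it has positive length, is non-zero, and ends at that vertex. For a set $\Sigma$ of orders, \emph{$\Sigma$-decreasing} means $\sigma$-decreasing for some $\sigma\in\Sigma$, and similarly for increasing paths. Non-trivial prefixes of decreasing paths are decreasing, and non-trivial suffixes of increasing paths are increasing. The module $\Delta_\sigma(i)$ has as a basis $e_i$ and the $\sigma$-decreasing paths starting at $i$.

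\begin{lem}\label{lem-mono-order}
For quasi-hereditary orders $\sigma,\tau$ of a monomial algebra, the following are equivalent.
\begin{enumerate}
\item $\sigma\preceq\tau$.
\item Every $\sigma$-decreasing path is $\tau$-decreasing.
\item Every $\tau$-increasing path is $\sigma$-increasing.
\item No path is both $\sigma$-decreasing and $\tau$-increasing.
\item On no non-zero path does the $\sigma$-greatest vertex come strictly before the $\tau$-greatest vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (5) implies (2), (3) and (4). If (5) fails, the subpath between the two greatest vertices violates all three. So (2)--(5) are equivalent.

If (1) holds, then $\Delta_\sigma(i)$ is a quotient of $\Delta_\tau(i)$ by (Q3). Hence all vertices $j$ of a $\sigma$-decreasing path starting at $i$ satisfy $j\leq_\tau i$, which is (2).

Assume (4), and let $r$ be the greatest element of $\tau$. No $\sigma$-decreasing path ends at $r$, so those starting at a vertex $i\neq r$ avoid $r$. Thus $\Delta_\sigma(i)$ is a standard module of $A_{Q_0\setminus\{r\}}$ for the restriction of $\sigma$. The restrictions of $\sigma$ and $\tau$ are quasi-hereditary by Lemma~\ref{lem-mono-qh} and satisfy (4). By induction on the number of vertices, $\Delta_\tau(i)\in\mcF(\Delta_\sigma)$ for $i\neq r$. Finally $\Delta_\tau(r)=P(r)\in\mcF(\Delta_\sigma)$.
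\end{proof}

\section{Pivots and obstructions}

\subsection{A criterion for Artin algebras}
Throughout this subsection, $A$ is an Artin algebra with $\qhstr(A)\neq\emptyset$. Recall that $\sigma^r$ is obtained from $\sigma$ by making $r$ the greatest element.

\begin{lem}\label{lem-lift}
Let $\sigma\preceq\tau$ be quasi-hereditary orders.
\begin{enumerate}
\item If $r$ is the greatest element of $\tau$, then $\sigma^r$ is quasi-hereditary and $\sigma\preceq\sigma^r\preceq\tau$.
\item If $r$ is the greatest element of $\sigma$, then $\tau^r$ is quasi-hereditary and $\sigma\preceq\tau^r\preceq\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
By (Q1) it suffices to prove (1). Put $B=A_{I\setminus\{r\}}$, and let $P_B(i)$ be the projective cover of $S(i)$ over $B$, for $i\neq r$. By (Q2), $\ideal{e_r}$ is a heredity ideal and $P_B(i)\in\mcF(\Delta_\tau)\subseteq\mcF(\Delta_\sigma)$. By (Q3), $\Delta_\sigma(i)$ is a quotient of $P_B(i)$. It is therefore the standard $B$-module for the restriction of $\sigma$.

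A $\Delta_\sigma$-filtration of a $B$-module cannot involve $\Delta_\sigma(r)$. Applying this to the modules $P_B(i)$ shows that the restriction of $\sigma$ is quasi-hereditary for $B$. So $\sigma^r$ is quasi-hereditary, with standard modules $P(r)$ and $\Delta_\sigma(i)$ for $i\neq r$. These lie in $\mcF(\Delta_\sigma)$, so $\sigma\preceq\sigma^r$. Applying the same remark to the $B$-modules $\Delta_\tau(i)$, $i\neq r$, gives $\sigma^r\preceq\tau$.
\end{proof}

\begin{dfn}\label{dfn-pivot}
Let $\Sigma\preceq\Omega$ be possibly empty sets of quasi-hereditary orders. A \emph{pivot} for this pair is a removable element $r$ such that, for all $\sigma\in\Sigma$ and $\tau\in\Omega$:
\begin{enumerate}
\item $\sigma^r$ is quasi-hereditary and $\sigma\preceq\sigma^r$;
\item $\tau^r$ is quasi-hereditary and $\tau^r\preceq\tau$;
\item $\sigma^r\preceq\tau^r$.
\end{enumerate}
Condition (1) is imposed even if $\Omega$ is empty, and (2) even if $\Sigma$ is empty.
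\end{dfn}

\begin{thm}\label{thm-pivot}
The following are equivalent.
\begin{enumerate}
\item $\qhstr(A)$ is a lattice.
\item $\qhstr(A_X)$ is a lattice for every initial subset $X$.
\item For every non-empty initial subset $X$, every pair $\Sigma\preceq\Omega$ of sets of quasi-hereditary orders of $A_X$ has a pivot.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. By \eqref{eq-Lr} and induction, it is enough to show that $L_r$ is a sublattice for each removable $r$. Let $\sigma_1,\sigma_2$ have greatest element $r$, and let $\rho$ represent their join. Lemma~\ref{lem-lift}(2) gives $\sigma_k\preceq\rho^r\preceq\rho$ for $k=1,2$. So $\rho^r$ also represents the join, which thus lies in $L_r$. Meets are handled by Lemma~\ref{lem-lift}(1).

$(2)\Rightarrow(3)$. Let $\rho$ represent the join of $\Sigma$, and let $r$ be its greatest element. Lemma~\ref{lem-lift} gives $\sigma\preceq\sigma^r\preceq\rho$ for $\sigma\in\Sigma$ and $\rho\preceq\tau^r\preceq\tau$ for $\tau\in\Omega$. So $r$ is a pivot.

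$(3)\Rightarrow(1)$. We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $\Sigma$ be any set of quasi-hereditary orders, let $\Omega$ be the set of all its upper bounds, and let $r$ be a pivot. By induction and \eqref{eq-Lr}, $L_r$ is a lattice. Let $\rho$ represent the join in $L_r$ of the orders $\sigma^r$, $\sigma\in\Sigma$. Then $\sigma\preceq\sigma^r\preceq\rho$ for $\sigma\in\Sigma$ and $\rho\preceq\tau^r\preceq\tau$ for $\tau\in\Omega$. Hence $\rho$ is a join of $\Sigma$ in $\qhstr(A)$. A finite poset in which all subsets have joins is a lattice.
\end{proof}

For monomial algebras, pivots are easy to recognize.

\begin{lem}\label{lem-mono-pivot}
Let $A$ be monomial. A vertex $r$ is a pivot for $\Sigma\preceq\Omega$ if and only if it is not an interior vertex of a relation, no $\Sigma$-decreasing path ends at $r$, and no $\Omega$-increasing path starts at $r$.
\end{lem}
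\begin{proof}
Let $r$ be removable. By Lemma~\ref{lem-mono-qh}, all $\sigma^r$ and $\tau^r$ are quasi-hereditary. A $\sigma^r$-increasing path either ends at $r$, or avoids $r$ and is $\sigma$-increasing. By Lemma~\ref{lem-mono-order}(4), we have $\sigma\preceq\sigma^r$ if and only if no $\sigma$-decreasing path ends at $r$. The condition $\tau^r\preceq\tau$ is dual. A path which is both $\sigma^r$-decreasing and $\tau^r$-increasing avoids $r$, and so contradicts $\sigma\preceq\tau$. Thus $\sigma^r\preceq\tau^r$ is automatic.
\end{proof}

\subsection{Three obstructions}
For a monomial algebra $A$, let $\Gamma(A)$ be the simple bipartite graph in which a source $s$ of $Q$ is joined to a sink $t$ of $Q$ when there is a non-zero path of positive length from $s$ to $t$. The next proof uses the rotated orders introduced for $Z_n$ in \cite[Proposition~6.11]{FKR}.

\begin{pro}\label{pro-obstruct}
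Let $A=\kk Q/\ideal{R}$ be monomial. Then $\qhstr(A)$ is not a lattice in each of the following cases.
\begin{enumerate}
\item $Q$ is a cycle with at least two sources.
\item $R=\emptyset$, and $Q$ is $\tA_{p,q}$ or $\Theta_{p,q}$ with $p,q\geq2$.
\item $\Gamma(A)$ contains a cycle.
\end{enumerate}
\end{pro}
\begin{proof}
We choose distinct vertices $v_k$, $k\in\mathbb Z/m$, and non-zero paths $p_k$ with endpoints $v_k$ and $v_{k+1}$. In cases (1) and (2) these are the vertices and arrows of the cycle, leaving out the extra arrow of $\Theta_{p,q}$. In case (3) the $v_k$ form a chordless cycle of $\Gamma(A)$. In all cases $p_k$ contains no further $v_l$. Call $k$ and $p_k$ \emph{forward} if $p_k$ starts at $v_k$, and \emph{backward} otherwise.

Fix an order on the remaining vertices which increases along the arrows between them. Let $\rho_i$ begin with this order and continue with
\[
v_{i+1}<v_{i+2}<\dots<v_{i+m}=v_i.
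\]
For $k\neq i$, the path $p_k$ is $\rho_i$-increasing if it is forward and $\rho_i$-decreasing if it is backward.

Let $i$ be backward and $j$ forward. Then all forward $p_k$ are $\rho_i$-increasing and all backward $p_k$ are $\rho_j$-decreasing. We claim that no path is both $\rho_i$-decreasing and $\rho_j$-increasing. In cases (1) and (2), a path in the cycle consists only of forward arrows or only of backward arrows. It is accordingly $\rho_i$-increasing or $\rho_j$-decreasing. The extra arrow of $\Theta_{p,q}$ is parallel to a path of forward arrows, so it is $\rho_i$-increasing. In case (3), a path contradicting the claim must meet some $v_k$, since $\rho_i$ and $\rho_j$ agree elsewhere. Both its endpoints are then among the $v_k$. As the cycle is chordless, the path is parallel to some $p_k$, and it is $\rho_i$-increasing or $\rho_j$-decreasing just as $p_k$ is. This proves the claim.

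Next, there are backward indices $i\neq i'$ and forward indices $j\neq j'$ whose orders are quasi-hereditary. In case (2) all orders are quasi-hereditary. In case (3) all $\rho_k$ are, by Lemma~\ref{lem-mono-qh}, because the $v_k$ are sources and sinks. In case (1) take $v_i,v_{i'}$ to be sinks and $v_j,v_{j'}$ to be sources. If $v_k$ is a source or a sink, then a relation through $v_k$ has $v_k$ as an endpoint, and $\rho_k$ is monotone along every other relation. So $\rho_k$ is quasi-hereditary.

By the claim, $\{\rho_i,\rho_{i'}\}\preceq\{\rho_j,\rho_{j'}\}$. If $\qhstr(A)$ were a lattice, some order $\rho$ would lie between these two sets. Each backward $p_k$ is decreasing for $\rho_i$ or $\rho_{i'}$, hence for $\rho$. Each forward $p_k$ is increasing for $\rho_j$ or $\rho_{j'}$, hence for $\rho$. Thus $v_k<_\rho v_{k+1}$ for all $k\in\mathbb Z/m$, which is impossible.
\end{proof}

\section{Trees with relations}

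In this section we construct a join path by path and then show that these local choices come from a global order. The same strategy is used in \cite[Section~6.3]{FKR}, and for ornamentations in \cite{ABGPS}.

Let $\Sigma$ be a set of quasi-hereditary orders of a monomial algebra. For a non-zero path $p$, let $\omega(p)$ be the last vertex of $p$ which is not the end of a $\Sigma$-decreasing subpath of $p$. It exists, because the first vertex of $p$ has this property.

\begin{pro}\label{pro-join}
Let $A$ be a monomial algebra whose quiver is a forest. Assume that $\Gamma(A_X)$ is a forest for every convex $X$. Then there is an order $\rho$ whose greatest vertex on each non-zero path $p$ is $\omega(p)$. It is quasi-hereditary and represents the join of $\Sigma$. In particular, $\qhstr(A)$ is a lattice.
\end{pro}
\begin{proof}
First, if a subpath $q$ of $p$ contains $r=\omega(p)$, then $\omega(q)=r$. Indeed, each vertex of $q$ after $r$ is the end of a $\Sigma$-decreasing subpath of $p$. That subpath cannot start before $r$, since a prefix of it would then end at $r$. So it lies in $q$.

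For $u\neq v$, write $u\sqsubset v$ if $v=\omega(p)$ for some non-zero path $p$ through $u$. By the above, we can take $p$ to have endpoints $u$ and $v$. Suppose that $\sqsubset$ has a cycle, and choose a shortest one, say $v_k\sqsubset v_{k+1}$ for $k\in\mathbb Z/m$. Let $p_k$ be the path with endpoints $v_k,v_{k+1}$, so that $\omega(p_k)=v_{k+1}$. Since this path is unique, $m\geq3$. No further $v_l$ lies on $p_k$, for otherwise $v_l\sqsubset v_{k+1}$ would give a shorter cycle.

The union of the $p_k$ is a connected subgraph of a forest, so it equals $Q_X$ for a convex set $X$. The vertex $v_k$ lies only on $p_{k-1}$ and $p_k$, and the other paths connect $v_{k-1}$ to $v_{k+1}$ without meeting it. Hence $p_{k-1}$ and $p_k$ use the same arrow at $v_k$. So $v_k$ is a leaf of $Q_X$, and in particular a source or a sink. The $v_k$ then form a cycle in $\Gamma(A_X)$, a contradiction. We can therefore extend $\sqsubset$ to a total order $\rho$.

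Consider a relation from $u$ to $v$. Let $p^-$ and $p^+$ be the non-zero paths obtained by dropping its last and its first arrow, respectively. If $p^-$ is $\Sigma$-decreasing, then $\omega(p^-)=u$. Otherwise $p^+$ is $\sigma$-increasing for every $\sigma\in\Sigma$, by Lemma~\ref{lem-mono-qh}, and then $\omega(p^+)=v$. In both cases an endpoint is $\rho$-greater than all interior vertices. So $\rho$ is quasi-hereditary.

If $p$ is $\Sigma$-decreasing, then $\omega(p)$ is its first vertex. Hence $\rho$ is an upper bound of $\Sigma$, by Lemma~\ref{lem-mono-order}. Let $\tau$ be any upper bound and let $p$ be $\tau$-increasing. No suffix of $p$ is $\Sigma$-decreasing, so $\omega(p)$ is the last vertex of $p$. Thus $p$ is $\rho$-increasing, and $\rho\preceq\tau$.
\end{proof}

\begin{thm}\label{thm-tree}
Let $Q$ have at most one path from any vertex to any vertex, and let $A$ be the quotient of $\kk Q$ by an admissible ideal. The following are equivalent.
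\begin{enumerate}
\item $\qhstr(A)$ is a lattice.
\item $Q$ is a forest and $\Gamma(A_X)$ is a forest for every convex $X$.
\item $Q$ is a forest and $eAe\not\cong\kk Z_n$ for all idempotents $e$ and all even $n\geq4$.
\end{enumerate}
\end{thm}
\begin{proof}
The hypothesis implies that $A$ is monomial, so $(2)\Rightarrow(1)$ is Proposition~\ref{pro-join}.

$(1)\Rightarrow(2)$. Convex sets are initial, so $\qhstr(A_X)$ is a lattice for all convex $X$ by Theorem~\ref{thm-pivot}. Hence $\Gamma(A_X)$ is a forest, by Proposition~\ref{pro-obstruct}(3).

Suppose that $Q$ is not a forest, and take a minimal convex $X$ such that $Q_X$ contains a cycle $C$. Deleting a source or a sink of $Q_X$ preserves convexity. So all sources and sinks of $Q_X$ lie on every cycle of $Q_X$. There are at least three such vertices: with only one source and one sink, uniqueness of paths would make $Q_X$ a path.

Assume that some arrow of $Q_X$ is not in $C$. A maximal path through it has both endpoints on $C$. It thus has a subpath joining two vertices of $C$ and otherwise disjoint from $C$. With the two arcs of $C$, this subpath forms two more cycles. The three cycles have only two common vertices, a contradiction. Hence $Q_X=C$, and $C$ has at least two sources by uniqueness of paths. This contradicts Proposition~\ref{pro-obstruct}(1).

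$(2)\Leftrightarrow(3)$. Let $Q$ be a forest. Suppose that $X$ is convex and $\Gamma(A_X)$ has a chordless cycle of length $n$. Let $e$ be the sum of the idempotents at its vertices. Paths between these vertices stay in $X$, so the non-zero ones of positive length correspond to the edges of the cycle. Thus $eAe\cong\kk Z_n$.

Conversely, let $eAe\cong\kk Z_n$. After conjugation, $e$ is the sum of the idempotents at a set $V$ of $n$ vertices. The non-zero paths of positive length between vertices of $V$ are then arranged like the arrows of $Z_n$. Their union is a subtree $Q_X$, and $X$ is convex. Let $v\in V$ correspond to a source of $Z_n$. An arrow of $Q_X$ ending at $v$ would lie on one of these paths, and a prefix of that path would be a non-zero path from another vertex of $V$ to $v$. So $v$ is a source of $Q_X$. The same holds for sinks, and $V$ is a cycle of $\Gamma(A_X)$.
\end{proof}

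\begin{cor}\label{cor-noD}
Let $Q$ be a forest with no subquiver $\tD_n$, for instance a Dynkin quiver. Then every quotient $A$ of $\kk Q$ by an admissible ideal satisfies the hypothesis of Proposition~\ref{pro-join}, and $\qhstr(A)$ is a lattice.
\end{cor}
\begin{proof}
The assumption passes to $Q_X$, and $\Gamma(A_X)$ is a subgraph of $\Gamma(\kk Q_X)$. So it suffices to show that $\Gamma(\kk Q)$ is a forest.

Let $C$ be the set of vertices reachable, possibly by a trivial path, from a vertex with two incoming arrows. By assumption, no vertex of $C$ has two outgoing arrows. Hence each connected component of $Q_C$ contains exactly one sink of $Q$, and each component of $Q_{Q_0\setminus C}$ contains exactly one source of $Q$. A sink on a cycle of $\Gamma(\kk Q)$ is reachable from two sources, so it lies in $C$. A path from a source to such a sink enters $C$ exactly once, by an arrow between the corresponding components. A cycle of $\Gamma(\kk Q)$ would thus give a cycle in the forest obtained from $Q$ by contracting all these components.
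\end{proof}

\begin{exa}
Let $Q$ be the star with arrows $a_i\to c\to b_i$ for $i\in\mathbb Z/m$, where $m\geq2$. Declare the path from $a_i$ to $b_j$ to be zero unless $j\in\{i,i+1\}$. Then $(1-e_c)A(1-e_c)\cong\kk Z_{2m}$, and no other $Z_n$ occurs. So every $Z_n$ is needed in Theorem~\ref{thm-tree}, whereas only $Z_4$ occurs for trees without relations \cite[Lemma~6.6]{FKR}. In the other direction, $\qhstr(\kk\tD_4)$ is not a lattice, but imposing any one zero relation produces a lattice.
\end{exa}

\section{Hereditary algebras}

\subsection{Forbidden subquivers}
For an acyclic quiver $Q$ and $X\subseteq Q_0$, let $H(X)$ be the Hasse quiver of $Q_X$. It has one arrow $u\to v$ whenever $Q_X$ has an arrow, but no longer path, from $u$ to $v$. Every path of $Q_X$ refines to a path of $H(X)$. If $Y\subseteq X$, then an arrow of $H(X)$ with endpoints in $Y$ is an arrow of $H(Y)$.

\begin{lem}\label{lem-hasse}
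Suppose that $X\neq\emptyset$ and that $H(X)$ is a forest with no subquiver $\tD_n$. Let $\Sigma\preceq\Omega$ be sets of orders for the algebra $\kk H(X)$. Let $r$ be the greatest element of the join $\rho$ of $\Sigma$ given by Proposition~\ref{pro-join} and Corollary~\ref{cor-noD}. Then for all $u\neq r$ in $X$:
\begin{enumerate}
\item if $Q_X$ has a path from $u$ to $r$, then $u<_\sigma r$ for all $\sigma\in\Sigma$;
\item if $Q_X$ has a path from $r$ to $u$, then $u<_\tau r$ for all $\tau\in\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the path of $H(X)$ from $u$ to $r$ is $\rho$-increasing. It is $\sigma$-increasing because $\sigma\preceq\rho$. In (2), the path of $H(X)$ from $r$ to $u$ is $\rho$-decreasing, hence $\tau$-decreasing.
\end{proof}

For the rest of this section, $A$ is a hereditary Artin algebra and $Q$ is the quiver of Theorem~\ref{intro-hered}. It is acyclic and has no multiple arrows. The following lemma extends \cite[Proposition~2.23]{FKR}.

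\begin{lem}\label{lem-reduce}
We have $\qhstr(A)\cong\qhstr(\kk Q)$.
\end{lem}
\begin{proof}
Over a hereditary algebra all orders are quasi-hereditary \cite[Theorem~1]{DR89}. Moreover, $\sigma\preceq\tau$ if and only if, for each $i$, every composition factor of $\Delta_\sigma(i)$ is one of $\Delta_\tau(i)$ \cite[Lemma~2.21]{FKR}. So it suffices to see that the set of composition factors of $\Delta_\sigma(i)$ depends only on $Q$ and $\sigma$.

This module is the projective cover of $S(i)$ over $A_X=A/J$, where $X=\{j\mid j\leq_\sigma i\}$. Since $J^2=J$, every right ideal $M\supseteq J$ satisfies $MJ=J$. Hence $M/J=M\otimes_AA_X$ is projective over $A_X$, and $A_X$ is hereditary. Its modules are closed under extensions over $A$, so its quiver is $Q_X$. The radical of its projective module at $j$ is a sum of projectives, and the indices that occur are the targets of the arrows starting at $j$. So the composition factors of $\Delta_\sigma(i)$ are the vertices reachable from $i$ in $Q_X$.
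\end{proof}

\begin{thm}\label{thm-hered}
The following are equivalent.
\begin{enumerate}
\item $\qhstr(A)$ is a lattice.
\item For every $X\subseteq Q_0$, the quiver $H(X)$ is a forest with no subquiver $\tD_n$.
\item $Q$ contains none of the subquivers \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{intro-hered}.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem-reduce} we may assume that $A=\kk Q$. Then all subsets of $Q_0$ are initial, and $A_X=\kk Q_X$.

$(1)\Rightarrow(3)$. By Theorem~\ref{thm-pivot}, every $\qhstr(\kk Q_X)$ is a lattice. Proposition~\ref{pro-obstruct}(2) excludes (a) and (b). Let $X$ be the vertex set of a subquiver as in (c). Its two sources are not adjacent, and every other vertex of $X$ is reachable from both. As $Q$ is acyclic, they are sources of $Q_X$. Likewise its two sinks are sinks of $Q_X$. So $\Gamma(\kk Q_X)$ has a cycle of length four, contrary to Proposition~\ref{pro-obstruct}(3).

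$(3)\Rightarrow(2)$. If $u\to w$ and $v\to w$ are distinct arrows of a Hasse quiver $H(X)$, then $u$ and $v$ are not adjacent in $Q$. The dual statement also holds. So any subquiver $\tD_n$ of $H(X)$ is of type (c).

Now let $X$ be minimal such that $H(X)$ is not a forest. By minimality, every cycle of $H(X)$ passes through all of $X$, so $H(X)$ is a cycle. It has at least two arrows in each direction, since it is not an oriented cycle and no arrow of it is parallel to a longer path. If $Q_X=H(X)$, we have found (a).

Otherwise let $u\to v$ be any arrow of $Q_X$ outside $H(X)$. It is parallel to a path $p$ of $H(X)$ of length at least two. Suppose that $p$ is the only path of $H(X)$ from $u$ to $v$. Then all paths of $Q_X$ from $u$ to $v$ have their vertices on $p$. Let $Y$ be obtained from $X$ by deleting the interior vertices of $p$. The arrow $u\to v$ belongs to $H(Y)$, where it forms a cycle with the arrows of $H(X)$ outside $p$. This contradicts minimality. So $H(X)$ consists of two paths from $u$ to $v$. In particular $u$ and $v$ are its only source and sink, the arrow $u\to v$ is the only extra arrow, and $Q_X$ is of type (b).

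$(2)\Rightarrow(1)$. Let $X\neq\emptyset$, and let $\Sigma\preceq\Omega$ for $\kk Q_X$. Paths of $H(X)$ are paths of $Q_X$, so $\Sigma\preceq\Omega$ also holds for $\kk H(X)$, by Lemma~\ref{lem-mono-order}. The vertex $r$ of Lemma~\ref{lem-hasse} is a pivot for $\kk Q_X$, by Lemma~\ref{lem-mono-pivot}. Theorem~\ref{thm-pivot} completes the proof.
\end{proof}

\begin{rem}
The proof computes joins, because the vertex $r$ in the last step can be chosen from $\Sigma$ alone. The join of $\Sigma$ is obtained by placing $r$ on top of the join of the restrictions of $\Sigma$ to $Q_0\setminus\{r\}$.
\end{rem}

\begin{exa}
A quiver $\tA_{p,q}$ with $p,q\geq1$ gives a lattice exactly when $\min(p,q)=1$. The quiver $\tD_4$ does not give a lattice, but it does after an arrow is added between its two sources. Finally, add the arrows $1\to4$ and $2\to5$ to $1\to2\to3\to4\to5$. The Hasse quiver is still a line, but deleting the vertex $3$ leaves $\tA_{2,2}$, so we do not get a lattice.
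\end{exa}

\subsection{Testing the condition}
A quiver may have exponentially many full subquivers which are cycles. Nevertheless, few subsets $X$ need to be examined.

\begin{pro}\label{pro-test}
The conditions of Theorem~\ref{thm-hered} can be decided in time polynomial in $|Q_0|$.
\end{pro}
\begin{proof}
Number the vertices increasingly along the arrows, and perform the following tests.
\begin{enumerate}
\item[(i)] There is no subquiver of type (c).
\item[(ii)] For all vertices $b<c$, the quiver $H(X)$ is a forest, where $X=Q_0\setminus\{v\mid b<v<c\}$.
\item[(iii)] For all vertices $s,t,t'$, the graph $\Gamma(\kk Q_X)$ is a forest, where $X$ is obtained from $Q_0$ by deleting all $v$ with an arrow $v\to s$, $t\to v$ or $t'\to v$.
\end{enumerate}
Each takes polynomial time. For (i), one runs through the four outer vertices and the two endpoints of the middle path. If $\qhstr(\kk Q)$ is a lattice, all tests succeed, by Theorems~\ref{thm-hered} and~\ref{thm-pivot} and Proposition~\ref{pro-obstruct}(3). It remains to show that a full subquiver $Q_W$ of type (a) or (b) makes a test fail.

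Suppose that $Q_W$ has one source. Its cycle consists of two parallel paths, each with an interior vertex. We can choose interior vertices $b<c$, one on each path, with no element of $W$ numbered between them. They are not adjacent. The set $X$ in (ii) contains $W$, and no path of $Q_X$ contains both $b$ and $c$. The two parallel paths therefore refine to distinct parallel paths of $H(X)$, and (ii) fails.

Suppose that $Q_W$ is a cycle with at least two sources. Let $s$ be its source with the largest number, and let $t\neq t'$ be the two sinks reached from $s$ in $Q_W$. The set $X$ in (iii) contains $W$, because $Q_W$ is full. In $Q_X$, the vertex $s$ is a source and $t,t'$ are sinks. Replace every other source of $Q_W$ by a source of $Q_X$ from which it is reachable, and every other sink by a sink of $Q_X$ reachable from it. This gives a closed walk in $\Gamma(\kk Q_X)$. It visits $s$ only once, since the other sources on it have smaller numbers. It enters and leaves $s$ by distinct edges. Hence $\Gamma(\kk Q_X)$ has a cycle, and (iii) fails.
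\end{proof}

\section{Monomial algebras with acyclic quiver}

In this section an algebra is given by listing the vertices and arrows of its quiver and its relations. We prove the following theorem by a reduction from satisfiability.

\begin{thm}\label{thm-hard}
It is coNP-complete to decide whether $\qhstr(A)$ is a lattice, for a monomial algebra $A$ with acyclic quiver.
\end{thm}

\subsection{An algebra attached to a formula}
Let $\varphi$ be a Boolean formula in conjunctive normal form, with variables $\xi_1,\dots,\xi_a$ and non-empty clauses $c_1,\dots,c_b$, where $a,b\geq1$. The vertices of $Q$ are arranged in successive \emph{layers}
\[
\{s\},\ V_1,\dots,V_a,\ \{x\},\ \{z\},\ \{y\},\ C_1,\dots,C_b,\ \{t\}.
\]
The layer $V_i$ has two vertices, labelled $\xi_i$ and $\neg\xi_i$. The layer $C_j$ has one vertex for each literal of $c_j$, labelled by that literal. Number all vertices consecutively, layer by layer. Those before $z$ are \emph{left} vertices, and those after $z$ are \emph{right} vertices.

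Draw one \emph{ordinary} arrow $u\to v$ whenever $u<v$ and at least one of the following holds:
\begin{itemize}
\item $u$ and $v$ lie in the same layer or in adjacent layers;
\item $v=z$;
\item $(u,v)=(s,y)$ or $(u,v)=(x,t)$.
\end{itemize}
For each vertex $v$ of a layer $C_j$, add a second arrow $\alpha_v\colon v-1\to v$. A \emph{conflict} is a pair $(u,v)$ of vertices with opposite labels, where $u$ is in some $V_i$ and $v$ is in some $C_j$. For each conflict we impose the relation
\[
u\longrightarrow z\longrightarrow z+1\longrightarrow\cdots\longrightarrow v-1\xrightarrow{\ \alpha_v\ }v,
\]
in which all arrows but the last are ordinary. No relation is a subpath of another, and paths of ordinary arrows are non-zero. The resulting algebra $A$ is constructed from $\varphi$ in polynomial time.

\begin{lem}\label{lem-sat}
If $\varphi$ is satisfiable, then $\qhstr(A)$ is not a lattice.
\end{lem}
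\begin{proof}
Fix a satisfying assignment. Let $X$ consist of $s,x,y,t$ and one vertex with a true label from each $V_i$ and each $C_j$. It contains no conflict.

We show that $X$ is initial. First delete the left vertices outside $X$, which are never interior to a relation. Next delete the right vertices outside $X$ in decreasing order, and finally delete $z$. When one of these is deleted, a surviving relation containing it in its interior would have both endpoints in $X$. This is impossible, so each deleted vertex is removable.

Since $z\notin X$, the algebra $A_X$ has no relations. Up to multiple arrows, $Q_X$ is the cycle formed by the paths $s\to\cdots\to x\to t$ and $s\to y\to\cdots\to t$. So $\qhstr(A_X)$ is not a lattice by Theorem~\ref{thm-hered}, and Theorem~\ref{thm-pivot} applies.
\end{proof}

\begin{lem}\label{lem-unsat}
If $\varphi$ is not satisfiable, then $\qhstr(A)$ is a lattice.
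\end{lem}
\begin{proof}
Let $X$ be a non-empty initial set. We first show that $H(X)$ is a forest with no subquiver $\tD_n$.

Consider the maximal sequences of consecutive layers which all meet $X$ and do not include $\{z\}$. Their intersections with $X$ partition $X\setminus\{z\}$ into \emph{runs}. Consecutive elements of a run are joined by an arrow, so $H(X)$ restricts to a path on each run.

Suppose that $z\notin X$. The only possible arrows between runs are $s\to y$ and $x\to t$. They create a cycle only if $s,x$ lie in one run and $y,t$ lie in one run. In that case $X$ meets every $V_i$ and every $C_j$. Choosing a vertex of $X$ in each $V_i$ gives an assignment, which falsifies some clause. So $X$ contains a conflict. By Lemma~\ref{lem-mono-qh}(1), an initial set containing the endpoints of a relation contains all its vertices. This gives $z\in X$, a contradiction.

Suppose that $z\in X$. The arrow $s\to y$ is not in $H(X)$, because of the path $s\to z\to y$. The arrow $x\to t$ is not in $H(X)$ if $y$ and $t$ lie in one run. The only other possible arrows of $H(X)$ outside the runs are $z\to y$ and one arrow from the end of each left run to $z$. Again $H(X)$ is a forest.

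In both cases a left vertex has at most one incoming arrow in $H(X)$, and any other vertex has at most one outgoing arrow. Since only left vertices have paths to left vertices, $H(X)$ contains no $\tD_n$.

Now let $\Sigma\preceq\Omega$ be sets of quasi-hereditary orders of $A_X$. The paths of $H(X)$ can be realized by ordinary arrows, so they are non-zero in $A_X$. Hence $\Sigma\preceq\Omega$ also holds for $\kk H(X)$. Let $\rho$ and $r$ be as in Lemma~\ref{lem-hasse}. By that lemma, Lemma~\ref{lem-mono-pivot} and Theorem~\ref{thm-pivot}, it remains to show that $r$ is not interior to a relation of $A_X$.

Suppose that $r$ is interior to the relation of a conflict $(u,v)$, so that $z\leq r<v$. The path $p$ of $H(X)$ from $u$ to $v$ ends with $z\to z+1\to\cdots\to v$. Its $\rho$-greatest vertex is $r$, so $\omega(p)=r\neq v$. By the definition of $\omega$, there are $\sigma\in\Sigma$ and a vertex $w$ of $p$ with $w>_\sigma v$. On the other hand, $u<_\sigma r$ by Lemma~\ref{lem-hasse}. Since $\sigma$ is quasi-hereditary for $A_X$, the $\sigma$-greatest vertex of the relation must be $v$. Therefore $w$ comes before $z$ on $p$, and $w>_\sigma v>_\sigma r$. This contradicts Lemma~\ref{lem-hasse}(1).
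\end{proof}

\subsection{Proof of Theorem \ref{thm-hard}}
Lemmas~\ref{lem-sat} and~\ref{lem-unsat} show that the problem is coNP-hard. It remains to give a short certificate for an arbitrary monomial algebra $A$ whose poset $\qhstr(A)$ is not a lattice.

By Theorem~\ref{thm-pivot}, there are a non-empty initial set $X$ and a pair $\Sigma\preceq\Omega$ for $A_X$ without a pivot. By Lemma~\ref{lem-mono-pivot}, each removable vertex of $A_X$ is excluded by a single order and a single path. Keeping only these orders, we may assume that $|\Sigma|+|\Omega|\leq|X|$. The certificate consists of these orders and paths, together with a quasi-hereditary order of $A$ having $X$ as an initial segment.

Quasi-heredity is checked with Lemma~\ref{lem-mono-qh}. To check $\sigma\preceq\tau$ we use Lemma~\ref{lem-mono-order}(4). For all $u\neq v$ we must decide whether there is a non-zero path from $u$ to $v$ whose vertices $w$ all satisfy $w\leq_\sigma u$ and $w\leq_\tau v$. While reading a path, record its longest suffix which is either trivial or a proper prefix of a relation. This record and the next arrow determine the next record, and whether a relation has just been completed. The question is thus one of reachability in a directed graph of polynomial size. \qed

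\end{document}
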